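# GLOBAL INVARIANTS, CRITICAL THRESHOLDS AND CHAOS IN THE RESTRICTED EULER–POISSON EQUATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $n$-dimensional restricted Euler–Poisson (REP) equations, $M'+M^2=\frac kn(\rho-c)I$, $\rho'+\rho\,\mathrm{tr}M=0$. For this model Liu and Tadmor found $[n/2]$ global invariants, a possible finite time breakdown, and global solutions for 2D data with complex spectrum. We address these three issues in all dimensions $n\ge3$, through an exact reduction to one scalar equation of second order.

We prove that there are exactly $n-2$ independent algebraic invariants. For attractive forcing we determine the critical threshold for every spectrum and every background, and we show that it is nowhere algebraic. For repulsive forcing with a positive background, all solutions with non-real spectrum are global. In dimension four their boundedness is decided by a Lamé equation, and it fails on an open set of data. In every even dimension $n\ge6$ they are all bounded, but the dynamics contains horseshoes, and even the real-analytic invariants number only $n-2$.

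## Contents

1. Introduction
2. Basic equations
3. Spectral dynamics as a scalar equation
4. Counting the global invariants
5. Critical thresholds for attractive forcing
6. Repulsive forcing with complex spectrum
7. Chaotic spectral dynamics
8. Concluding remarks
9. Appendix. A transverse heteroclinic orbit

## 1. Introduction

The regularity of an Eulerian flow depends on the competition between the self-amplification of its velocity gradient, $M=\nabla u$, and the gradient of the force. In the Euler and Euler–Poisson equations the latter is nonlocal. Restricted models, which go back to Vieillefosse [17], keep only its isotropic part and so close the dynamics along each particle path.

The restricted Euler–Poisson (REP) model was introduced by Liu and Tadmor [8], who studied it through the eigenvalues of $M$. Their Theorem 7.4 provides $[n/2]$ global invariants and states that solutions with real spectrum may break down in the orthant $\{+,-,\dots,-\}$. Their Theorem 7.1 states that 2D solutions with non-real spectrum are global.

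The 2D repulsive threshold was then found in [9]. For $n\ge3$, Lee and Liu [6] gave one-sided conditions, sufficient either for global existence or for breakdown. Their conditions for attractive forcing are optimal as one-sided conditions. Related breakdown conditions for the full attractive system are due to Chae and Tadmor [2] and Cheng and Tadmor [3]. For repulsive forcing and real spectrum, Liu and Shin [7] obtained necessary conditions for breakdown and the possible blow-up rates. For the parallel theory of the restricted Euler equations, consult [1, 10, 18].

The goal of this work is to answer three questions left by these studies. How many invariants are there? Where exactly is the attractive threshold? What becomes of the 2D theorem on complex spectra in higher dimensions?

We proceed as follows. After recalling the model in §2, we reduce it in §3 to a scalar equation.

In §4 we show that the number of independent algebraic invariants is exactly $n-2$, for either sign of the force and any background (Theorem 4.2). The substance is the upper bound, which comes from a restriction on all invariant algebraic hypersurfaces.

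In §5 we deal with attractive forcing. For every $n\ge3$, every background and every initial matrix we obtain

(1) a necessary and sufficient condition for global existence, with a bound on the life span for $n\ge4$ which is an equality for $n=4$ (Theorem 5.3);

(2) a proof that no algebraic condition can describe this threshold, even locally (Theorem 5.5).

In §6 we turn to repulsive forcing and non-real spectrum. All solutions are global, and they are all bounded unless $n=4$ and the background is positive. In that case we identify the unbounded solutions exactly (Theorem 6.2).

In §7 we show that for even $n\ge6$ and positive background this bounded dynamics contains horseshoes. It follows that there is no further real-analytic invariant (Theorem 7.2).

We comment on open issues in §8. The Appendix contains a computation used in §7.

## 2. Basic equations

### 2.1. The restricted model

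Along a particle path, the density $\rho$ and the real $n\times n$ matrix $M$ satisfy

$$M'+M^2=fI,\qquad \rho'+\rho\,\mathrm{tr}M=0,\qquad f:=\frac kn(\rho-c),\tag{2.1}$$

with data $(\rho_0,M_0)$, $\rho_0>0$. The forcing is repulsive if $k>0$ and attractive if $k<0$. The constant $c\ge0$ is the background; the model of [8] has $c=0$. Throughout,

$$n\ge3,\qquad k\ne0,\qquad \gamma:=kc/n.$$

As in [7], we treat (2.1) as a system of ordinary differential equations. A solution is *global* if it exists for all $t\ge0$.

The eigenvalues of $M$ obey

$$\lambda_j'+\lambda_j^2=f,\qquad \rho'+\rho\sum_j\lambda_j=0.\tag{2.2}$$

An *invariant* is a function of $(\rho,\lambda_1,\dots,\lambda_n)$ which is constant along the solutions of (2.2).

### 2.2. A group action

The vector field of (2.2) is

$$V=fL_--L_+,\qquad L_-:=\sum_j\partial_{\lambda_j},\qquad L_+:=\sum_j\lambda_j^2\partial_{\lambda_j}+\Big(\sum_j\lambda_j\Big)\rho\,\partial_\rho .$$

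The flows of $L_\pm$ generate the following action of $g\in SL_2$:

$$\lambda_j\mapsto\frac{g_{11}\lambda_j+g_{12}}{g_{21}\lambda_j+g_{22}},\qquad \rho\mapsto\frac{\rho}{\prod_j(g_{21}\lambda_j+g_{22})}.\tag{2.3}$$

The action divides $\lambda_i-\lambda_j$ by $(g_{21}\lambda_i+g_{22})(g_{21}\lambda_j+g_{22})$. Let $\mathcal I$ be a list of pairs in which every index occurs $N$ times. Then

$$\rho^{-N}\prod_{(i,j)\in\mathcal I}(\lambda_i-\lambda_j)\tag{2.4}$$

is annihilated by $L_\pm$, and hence by $V$. These are the invariant products of [8].

## 3. Spectral dynamics as a scalar equation

Fix $\sigma>0$ and a real $n\times n$ matrix $A$, and set

$$\kappa:=\frac{k\sigma}{n},\qquad B(\theta):=\cos\theta\,I+\sin\theta\,A,\qquad p(\theta):=\det B(\theta).$$

Let $\theta_*$ be the first positive zero of $p$. If $A$ has a real eigenvalue, then $\theta_*<\pi$ and $\mu:=-\cot\theta_*$ is the smallest real eigenvalue. Otherwise $n$ is even, $p$ is positive and $\pi$-periodic, and $\theta_*=\infty$.

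The passage from restricted Riccati equations to linear equations of second order appears in [1, 7]. We combine it with Binet's substitution for central forces.

**Lemma 3.1** (Scalar reduction). *Let $w$ be a positive solution of*

$$w_{\theta\theta}+w+\frac{\kappa\,w^{n-3}}{p(\theta)}=\frac{\gamma}{w^3}\tag{3.1}$$

*on an interval where $p>0$. Then a solution of (2.1) is given by*

$$\rho=\frac{\sigma w^n}{p},\qquad M=w^2B_\theta B^{-1}-ww_\theta I,\qquad dt=\frac{d\theta}{w^2}.\tag{3.2}$$

*Let $w_h$ be the positive solution with $w(0)=1$, $w_\theta(0)=-h$, on its maximal interval $[0,\Theta_h)\subset[0,\theta_*)$. It corresponds to the data $(\sigma,A+hI)$, and the life span for these data is*

$$T_h=\int_0^{\Theta_h}w_h^{-2}\,d\theta.\tag{3.3}$$

*If $T_h<\infty$, then $\rho$ is unbounded on $[0,T_h)$.*

*Proof.* The matrix $G=B_\theta B^{-1}$ satisfies $G_\theta=-I-G^2$ and $\mathrm{tr}\,G=p_\theta/p$. Therefore (3.2) gives $M'+M^2=-w^3(w_{\theta\theta}+w)I=fI$ and $\rho'/\rho=-\mathrm{tr}M$.

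Conversely, take the solution of (2.1) with data $(\sigma,A+hI)$, and let $F'=MF$, $F(0)=I$. Then $F''=fF$, so

$$F=aI+bA,\qquad \det F=\sigma/\rho,\tag{3.4}$$

where $a,b$ solve $y''=fy$ with $(a,a')(0)=(1,h)$ and $(b,b')(0)=(0,1)$. Since $ab'-a'b=1$, we may write $(a,b)=r(\cos\theta,\sin\theta)$ with

$$\theta'=r^{-2},\qquad r''=r^{-3}+fr.\tag{3.5}$$

For $w=1/r$ we have $r'=-w_\theta$, $r''=-w^2w_{\theta\theta}$ and $p=w^n\det F>0$. Hence $w=w_h$ during the whole life span, which proves (3.3).

If $\rho$ is bounded on a finite interval, then so are $f$, $F$, $F'$ and $1/\det F$. Thus $M=F'F^{-1}$ is bounded and the solution continues. □

*Remark* 3.2. Formula (3.2) is the action (2.3), applied to $(\sigma,A)$, of

$$g=\begin{pmatrix}w\cos\theta-w_\theta\sin\theta&-w\sin\theta-w_\theta\cos\theta\\ w^{-1}\sin\theta&w^{-1}\cos\theta\end{pmatrix}.$$

Every element of $SL_2(\mathbb R)$ has this form. When $A$ has no real eigenvalue, (3.1) therefore describes the flow on the whole $SL_2(\mathbb R)$-orbit of $(\sigma,A)$. We call this orbit a *leaf*. Any of its points may serve as the base point.

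## 4. Counting the global invariants

Let $J_0$ be the product (2.4) with $\mathcal I=(1,2),(3,4),\dots,(n-1,n)$ and $N=1$ if $n$ is even, and with $\mathcal I=(1,2),(2,3),\dots,(n,1)$ and $N=2$ if $n$ is odd. Let

$$J_j:=\frac{(\lambda_1-\lambda_2)(\lambda_3-\lambda_j)}{(\lambda_1-\lambda_3)(\lambda_2-\lambda_j)},\qquad j=4,\dots,n.$$

These are the classical cross ratios of solutions of a Riccati equation. Each of them is a quotient of two products (2.4).

To show that nothing is missing, we expand in powers of the density, in the manner of Poincaré.

**Lemma 4.1** (Invariant hypersurfaces). *If a nonzero polynomial $P\in\mathbb C[\rho,\lambda_1,\dots,\lambda_n]$ divides $VP$, then $L_-P=0$.*

*Proof.* Write $VP=KP$. Give $\lambda_j$ weight one and $\rho$ weight two. Since $V$ raises the weight by at most one, $K=K_0-\sum e_j\lambda_j$ with constants $K_0,e_j$. If $P_d\lambda_j^d$ is the leading term of $P$ in $\lambda_j$, the coefficient of $\lambda_j^{d+1}$ gives $(d+\rho\partial_\rho)P_d=e_jP_d$. So every $e_j$ is a nonnegative integer.

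Fix distinct nonzero real numbers $\alpha_1,\dots,\alpha_n$ and put $\chi(x)=\prod(x-\alpha_j)$. We use a rational version of (3.2), with $\kappa$ as a free parameter:

$$\lambda_j=\frac{w^2}{x-\alpha_j}-wv,\qquad \frac kn\rho=\frac{\kappa w^n}{\chi(x)}.$$

Under this substitution $V$ becomes $w^2D$, where

$$D=\partial_x+v\partial_w+\big(\gamma w^{-3}-\kappa w^{n-3}/\chi\big)\partial_v .$$

The functions $y_j=(x-\alpha_j)/w$ satisfy $w^2Dy_j=\lambda_jy_j$. Hence $R:=P\prod y_j^{e_j}$ satisfies $w^2DR=K_0R$. Expand $R=\sum_{i\ge0}\kappa^iR_i$, where the $R_i$ are polynomials in $x,\chi^{-1},w^{\pm1},v$. With $R_{-1}=0$ we get

$$D_0R_i=\frac{w^{n-3}}{\chi}\,\partial_vR_{i-1},\qquad D_0:=\partial_x+v\partial_w+\gamma w^{-3}\partial_v-K_0w^{-2}.\tag{4.1}$$

The operator $D_0$ turns a pole of order $m\ge1$ at $x=\alpha_j$ into a pole of order exactly $m+1$. In particular, it never produces a simple pole.

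We claim that all $R_i$ are constant. Suppose that $R_{i-1}$ is. Then $D_0R_i=0$, so $R_i$ has no pole in $x$. By (4.1), $D_0R_{i+1}$ has at most simple poles in $x$, and therefore it has none. This forces $\partial_vR_i=0$ at $x=\alpha_j$, that is,

$$R_i(\alpha_j,w,v)=\varphi_j(w).$$

Say $\alpha_1<\alpha_2$. The characteristics of $D_0$ issuing from $x=\alpha_1$ are

$$w(x)^2=(w_1+v_1\xi)^2+\gamma\xi^2/w_1^2,\qquad \xi=x-\alpha_1.$$

For $w_1>0$ and large $v_1$ they stay positive on $[\alpha_1,\alpha_2]$. Integration of $D_0R_i=0$ along them gives

$$\varphi_2(w(\alpha_2))=e^{K_0\tau}\varphi_1(w_1),\qquad \tau=\int_{\alpha_1}^{\alpha_2}w^{-2}dx.$$

As $v_1\to\infty$ we have $w(\alpha_2)\to\infty$ and $\tau\to0$. Thus $\varphi_1(w_1)=\varphi_2(\infty)=:C$ is independent of $w_1$. By symmetry $\varphi_2$ is constant too, so it equals $C$, and then $K_0C=0$. Now $R_i-C$ is annihilated by $D_0$ and vanishes at $x=\alpha_1$. Hence $R_i\equiv C$, as claimed.

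It follows that $0=\partial_vR=-w(L_-P)\prod y_j^{e_j}$. At $(x,w,v)=(0,1,0)$ we have $\lambda_j=-1/\alpha_j$, while $\rho$ is arbitrary. Such points are Zariski dense, so $L_-P=0$. □

We can now state

**Theorem 4.2** (The number of algebraic invariants). *Let $n\ge3$, $k\ne0$, $c\ge0$. The $n-2$ invariants $J_0,J_4,\dots,J_n$ of (2.2) are algebraically independent. Every rational invariant is a rational function of them, and every algebraic invariant is an algebraic function of them.*

*Proof.* For fixed distinct $\lambda_1,\lambda_2,\lambda_3$, the $J$'s are birational coordinates for $(\rho^N,\lambda_4,\dots,\lambda_n)$. So they are independent.

Let $P/Q$ be an invariant in lowest terms. From $Q\,VP=P\,VQ$ we see that $P$ divides $VP$ and $Q$ divides $VQ$. Lemma 4.1 gives $L_-(P/Q)=0$, and then $L_+(P/Q)=0$ as well. So $P/Q$ is unchanged by the action (2.3) of $SL_2(\mathbb C)$.

This action moves a generic point to the slice $(\lambda_1,\lambda_2,\lambda_3)=(0,1,-1)$. For odd $n$, the element $g=-I$ shows that $P/Q$ is even in $\rho$. On the slice, $P/Q$ is therefore rational in $(\rho^N,\lambda_4,\dots,\lambda_n)$, and hence in the $J$'s. By invariance the same expression holds everywhere.

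Finally, applying $V$ to the monic minimal polynomial of an algebraic invariant shows that its coefficients are rational invariants. □

*Remark* 4.3. In [8, §6.2] it is asked, for the restricted Euler equations, whether products of eigenvalue differences account for all invariants. For the REP equations, Theorem 4.2 says that they account for all algebraic ones. Theorem 7.2 gives an answer in the analytic class.

## 5. Critical thresholds for attractive forcing

In this section $k<0$, $\sigma=\rho_0$ and $\omega:=\sqrt{-\gamma}\ge0$. We fix $(\rho_0,A)$ and vary the initial divergence by taking $M_0=A+hI$. Equation (3.1) reads

$$w_{\theta\theta}+w=\frac{|\kappa|\,w^{n-3}}{p(\theta)}-\frac{\omega^2}{w^3}.\tag{5.1}$$

### 5.1. Comparison of solutions

**Lemma 5.1** (Comparison). *Let $\delta=h_2-h_1>0$ and $w_i=w_{h_i}$. On the common interval of existence, $w_1>w_2$ for $\theta>0$. Moreover,*

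$$\Delta:=w_{1,\theta}w_2-w_1w_{2,\theta}\ge\delta\quad\text{if }n\ge4,\qquad\quad w_1-w_2\ge\delta\sin\theta\quad\text{if }\theta_*<\pi.$$

*Proof.* Argue on the largest initial interval where $w_1\ge w_2$. If $n\ge4$, then $\Delta(0)=\delta$ and

$$\Delta_\theta\ge\omega^2w_1w_2\,(w_2^{-4}-w_1^{-4})\ge0.\tag{5.2}$$

For every $n\ge3$ we have $(w_1-w_2)_{\theta\theta}+(w_1-w_2)\ge0$, and Duhamel's formula gives the second inequality. Either inequality prevents $w_1$ and $w_2$ from meeting. One of them always applies, since a $3\times3$ matrix has a real eigenvalue. □

Call $h$ *expanding* if $\Theta_h<\theta_*$ and $w_h$ is bounded. In that case $\rho$ is bounded, so $T_h=\infty$. Also $\liminf w_h=0$ at $\Theta_h$, since otherwise $w_h$ could be continued.

**Lemma 5.2** (The subcritical half-line). *Assume that $A$ has a real eigenvalue, or that $n\ge6$. Then $\{h:T_h=\infty\}=[h_*,\infty)$ for some finite $h_*$. For $h\ge h_*$ the function $w_h$ is bounded. If $A$ has a real eigenvalue, it tends to zero at $\Theta_h$.*

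*Proof.* Fix $0<\theta_1<\theta_*$. On $[0,\theta_1]$ we have $w_h\le1-h\theta+C\theta^2$ as long as $w_h\le1$. So all large $h$ are expanding.

Next, let $T_{h_1}=\infty$ and $h_2>h_1$. If $\Theta_{h_2}\ge\Theta_{h_1}$, then $T_{h_2}=\infty$ by (3.3) and Lemma 5.1. Otherwise the same lemma shows that $h_2$ is expanding. It remains to prove that $\{h:T_h<\infty\}$ is open and nonempty, and to check the assertions on $w_h$.

*Case 1: $A$ has a real eigenvalue.* The function $y=a+\mu b$ is an eigenvalue of the invertible matrix $F$, so it stays positive. Its logarithmic derivative $\lambda=y'/y$ satisfies $\lambda'\le\omega^2-\lambda^2$. If $\lambda<-\omega$ at some time, the solution breaks down.

Otherwise $y\ge e^{-\omega t}$. We have $b\ge0$, and $\alpha-\mu$ is not a negative number for any eigenvalue $\alpha$ of $A$. Hence

$$|a+\alpha b|=y\,|1+(\alpha-\mu)b/y|\ge C^{-1}y.$$

By (3.4), $\rho\le Ce^{n\omega t}$, and the solution is global. Thus breakdown is equivalent to $\lambda<-\omega$ at some time. This is an open condition, and it holds for $h<-\mu-\omega$.

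For a global solution, the identity $yb'-y'b=1$ gives $b'/b\ge-\omega$ and $(y/b)'=-b^{-2}$. The second relation makes $b^{-2}$ integrable on $[1,\infty)$. The first then gives

$$w^2\le b(t)^{-2}\le e^{2\omega}\int_{t-1}^tb^{-2}\longrightarrow0.$$

*Case 2: $A$ has no real eigenvalue and $n\ge6$.* By (3.5),

$$r''=r^{-3}+\omega^2r-|\kappa|r^{1-n}/p.$$

So there is $r_0<1$ such that $r''\le-1$ whenever $r\le r_0$. If $r<r_0$ and $r'<0$ at some time, the solution breaks down. Otherwise $r\ge r_0$ for all time, so $w$ and $\rho$ are bounded and the solution is global. Breakdown is again an open condition. It occurs for very negative $h=r'(0)$, because $r''$ is bounded above on $\{r\le1\}$. □

### 5.2. The threshold

**Theorem 5.3** (Critical threshold). *Let $n\ge3$, $k<0$, $c\ge0$, $\rho_0>0$, and let $A$ be any real matrix. The solution of (2.1) with data $(\rho_0,A+hI)$ is global if and only if $h\ge h_*$. With $|\kappa|=|k|\rho_0/n$, the threshold $h_*$ is given as follows.*

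*(i) If $n=3$ and $c=0$, then*

$$h_*=-|\kappa|\int_{-\infty}^{x_0}\frac{x\,dx}{\det(A-xI)},\qquad\text{where } x_0<\mu \text{ solves }\ |\kappa|\int_{-\infty}^{x_0}\frac{dx}{\det(A-xI)}=1.$$

*(ii) If $n=4$, then $h_*=\Lambda-\omega$, where*

$$\Lambda:=\inf_\varphi\int_0^{\theta_*}\Big[\varphi_\theta^2+\Big(\frac{|\kappa|}{p}-1\Big)\varphi^2\Big]d\theta.$$

*The infimum is over Lipschitz $\varphi$ with compact support in $[0,\theta_*)$ and $\varphi(0)=1$.*

*(iii) In all other cases $h_*=-W_\theta(0)$. Here $W$ is the unique positive solution of (5.1) on $[0,\theta_*)$ such that $W(0)=1$ and*

$$W(\theta_*-)=0\quad\text{if }\theta_*<\infty,\qquad\qquad \sup W<\infty\quad\text{if }\theta_*=\infty.$$

*The threshold is finite, except that $h_*=-\infty$ when $n=4$, $A$ has no real eigenvalue, and $u_{\theta\theta}+(1-|\kappa|/p)u=0$ is oscillatory.*

*For $n\ge4$ and $h<h_*$,*

$$T_h\le\frac1{2\omega}\log\Big(1+\frac{2\omega}{h_*-h}\Big),\tag{5.3}$$

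*with equality if $n=4$. For $\omega=0$ the right side is read as $1/(h_*-h)$.*

*Proof.* (i) Here (5.1) is linear. Duhamel's formula, written in the variable $x=-\cot\theta<\mu$, gives

$$\frac{w_h}{\sin\theta}=-x-h+|\kappa|\int_{-\infty}^x\frac{(x-y)\,dy}{\det(A-yI)}.$$

The right side is convex in $x$, and its derivative increases from $-1$ to $+\infty$. Its minimum is attained at $x_0$ and equals $h_*-h$. If $h\ge h_*$, then $h$ is expanding. If $h<h_*$, then $w_h$ is bounded away from zero on $[0,\theta_*)$, and $T_h<\infty$.

(ii) Put $\eta=h+\omega$, and let $u$ solve $u_{\theta\theta}=(|\kappa|/p-1)u$ with $u(0)=1$, $u_\theta(0)=-\eta$. Let $[0,L)\subset[0,\theta_*)$ be the largest interval on which $u>0$. Set $s(\theta)=\int_0^\theta u^{-2}$ and $S=s(L-)$. Direct substitution shows that $w_h=u\sqrt{1+2\omega s}$. Therefore

$$T_h=\int_0^S\frac{ds}{1+2\omega s}.$$

If $L<\theta_*$, then $S=\infty$, and the test function $u\,\mathbf 1_{[0,L]}$ gives $\Lambda\le\eta$. If $L=\theta_*$, the integral defining $\Lambda$ equals $\eta+\int u^2\big((\varphi/u)_\theta\big)^2$, and minimization gives $\Lambda=\eta+1/S$. Hence $S=\infty$ exactly when $\eta\ge\Lambda$, and otherwise $S=1/(\Lambda-\eta)$. This proves (ii) and the equality in (5.3).

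The argument also shows that $\Lambda>-\infty$ if and only if the linear equation has a positive solution on $[0,\theta_*)$. When $\theta_*=\infty$, periodicity makes this equivalent to non-oscillation. In all remaining cases $h_*$ is finite by Lemma 5.2.

(iii) We first check that the set of expanding $h$ is open. If $c=0$, then $n\ge5$, and (5.1) is a regular equation having the solution $w\equiv0$. By uniqueness, the zero of $w_h$ at $\Theta_h$ is simple, so it persists under small changes of $h$.

If $c>0$, take $\theta_1\in(\Theta_h,\theta_*)$. Choose $\varepsilon\in(0,1)$ so small that $\sqrt{2\varepsilon}<\theta_1-\Theta_h$, and that $w_{\theta\theta}\le-1$ whenever $w\le\varepsilon$ and $\theta\le\theta_1$. At some point before $\Theta_h$ we have $w_h<\varepsilon$ and $(w_h)_\theta<0$. This condition is open in $h$, and it forces the solution to decrease to zero before $\theta_1$.

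Consequently the endpoint $h_*$ in Lemma 5.2 is not expanding. Since $W:=w_{h_*}$ is bounded, it exists on all of $[0,\theta_*)$, and that lemma gives the condition at $\theta_*$.

Uniqueness follows from Lemma 5.1. If $\theta_*<\pi$, two different solutions differ by at least $\delta\sin\theta$, so they cannot both vanish at $\theta_*$. If $\theta_*=\infty$, then $(w_2/w_1)_\theta\le-\delta w_1^{-2}$, which is impossible for bounded positive solutions.

It remains to prove (5.3) for $n\ge5$. Let $\delta=h_*-h$ and $z=W/w_h>0$, and regard $z$ as a function of the time $t$ associated with $w_h$. Then $z(0)=1$ and $z'=-\Delta<0$, while (5.2) becomes $z''\le-\omega^2(z^{-3}-z)$. Multiplying by $z'$ and integrating, we find $(z')^2\ge\delta^2+\omega^2(z^{-1}-z)^2$. Hence

$$T_h\le\int_0^1\frac{dz}{\sqrt{\delta^2+\omega^2(z^{-1}-z)^2}}=\frac1{2\omega}\log\Big(1+\frac{2\omega}\delta\Big).\qquad\square$$

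*Remark* 5.4. For $n=4$ and $A=0$, part (ii) gives $h_*=\frac12\sqrt{|k|}\,(\sqrt{\rho_0}-\sqrt c)$, which is the separatrix found in [3].

Theorem 5.3 also shows how far [8, Theorem 7.1] extends under attractive forcing. For $n=4$, a non-real spectrum guarantees global existence for every divergence if $|\kappa|<\min p$, and does not if $|\kappa|\ge\max p$. For $n\ge6$ it never does.

The formulae in Theorem 5.3 are transcendental, and this cannot be avoided. Take $A$ trace-free with simple spectrum, and regard $h_*$ as a function of $\rho_0$ and of the real and imaginary parts of the eigenvalues.

**Theorem 5.5** (No algebraic threshold). *There is no nonempty open set on which $h_*$ coincides with a real-analytic algebraic function. In particular, the subcritical region cannot be described by finitely many polynomial inequalities.*

*Proof.* Suppose that $U$ is such a set, which we may take connected. The graph $\Gamma$ of $h_*$ is the boundary of the breakdown region in the open part $U\times\mathbb R$ of the spectral phase space. The local flow preserves this region and its complement, so $V$ is tangent to $\Gamma$.

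The Zariski closure of $\Gamma$ is a hypersurface $\{P=0\}$ with $P$ irreducible. Since $VP=0$ on $\Gamma$, the polynomial $P$ divides $VP$. By Lemma 4.1, $P$ is independent of $h$. Then $P$ vanishes on $U\times\mathbb R$, a contradiction.

The last assertion follows because a semi-algebraic function is analytic and algebraic on a dense open set. □

### 5.3. The flow near breakdown

For attractive forcing, the orthant named in [8, Theorem 7.4] is the only possible one.

**Lemma 5.6** (Topology at breakdown). *Let $k<0$, let $M_0$ have real spectrum, and suppose that the life span $T$ is finite. As $t\uparrow T$, all $\lambda_j\to-\infty$, $\rho\to\infty$, and $\rho=O((T-t)^{-2})$.*

*Proof.* Suppose that $\int_0^T\rho<\infty$. Then $F$ and $F'$ are bounded, so $\det F=\rho_0/\rho$ is Lipschitz. Since $\rho$ is unbounded, $\det F\le C(T-t)$, which contradicts the integrability of $\rho$.

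Hence $\int_0^Tf=-\infty$, and $\lambda_j'\le f$ gives $\lambda_j\to-\infty$. It follows that $\rho$ eventually increases to infinity. For $t$ near $T$ we then have $f\le f(t)<0$ on $[t,T)$. The equation $y''=fy$ has the positive solution $a+\mu b$ there, so Sturm's comparison theorem gives $|f(t)|(T-t)^2\le\pi^2$. □

## 6. Repulsive forcing with complex spectrum

Now let $k>0$ and let $A$ have no real eigenvalue. Then (3.1) is a periodically forced oscillator. The substitution

$$w=\zeta v,\qquad ds=\zeta^{-2}d\theta,\qquad \zeta:=(p/\kappa)^{1/n},$$

brings it to the form

$$v_{ss}+Q(s)v+v^{n-3}=\gamma v^{-3},\qquad Q:=\zeta^3(\zeta_{\theta\theta}+\zeta),\tag{6.1}$$

with $Q$ smooth and periodic.

The use of invariant curves to bound superlinear oscillators is due to Morris [12] and Dieckerhoff and Zehnder [4]. We need the following result.

**Moser's small twist theorem** [13]. *There are $l\in\mathbb N$ and $\eta>0$, independent of $\delta\in(0,1)$, with the following property. Consider a smooth injective map*

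$$(s,r)\mapsto\big(s+\delta(r+\varphi_1),\ r+\delta\varphi_2\big),\qquad (s,r)\in(\mathbb R/\mathbb Z)\times[1,2],$$

*with $\|\varphi_1\|_{C^l}+\|\varphi_2\|_{C^l}<\eta$. If every Jordan curve going around the annulus meets its image, then some such curve is invariant.*

**Lemma 6.1** (Confinement). *Let $n\ge6$ be even and $\gamma>0$. Every positive solution of (6.1) exists for all $s$, and $v$, $1/v$, $v_s$ are bounded for $s\ge0$.*

*Proof.* The energy

$$E=\frac{v_s^2}2+\frac{v^{n-2}}{n-2}+\frac\gamma{2v^2}$$

satisfies $|E_s|=|Qvv_s|\le CE$. So solutions exist for all $s$, and $E$ changes by a bounded factor on unit intervals. We must show that $E$ is bounded.

*Step 1: the successor map.* Let $v$ have a critical point at $s_0$ with a large value $R$. It is a strict local maximum. Put $\nu=(n-4)/2$ and $\varepsilon=R^{-\nu}$. Interpreting the singular term as a centrifugal force, we write $v(s_0+\varepsilon\tau)=R|Z(\tau)|$, where $Z\in\mathbb R^2$ solves

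$$Z_{\tau\tau}+e\,Q(s_0+\varepsilon\tau)Z+|Z|^{n-4}Z=0,\qquad Z(0)=(1,0),\quad Z_\tau(0)=(0,j),$$

with $e=\varepsilon^2$ and $j=\sqrt\gamma\,\varepsilon^{1+2/\nu}$. This equation is polynomial in $Z$.

Regard $s_0,\varepsilon,e,j$ as independent parameters. For $e=j=0$, the motion is an oscillation on a line, with some half-period $\tau_0$. The zeros of $Z\cdot Z_\tau$ in $[0,\tau_0]$ are then $0$, $\tau_0/2$ and $\tau_0$, and all three are simple. By the implicit function theorem, the time $\tau_1$ of the next maximum and the value $|Z(\tau_1)|$ are smooth in the parameters. They are periodic in $s_0$, and they equal $\tau_0$ and $1$ when $e=j=0$.

Now set $\varepsilon=\delta r$ with $1\le r\le2$. As $\delta\to0$, both $e/\delta$ and $j/\delta$ tend to zero with all their $r$-derivatives. The map $\mathcal S$ from one maximum to the next thus takes the form

$$s_1=s_0+\delta\tau_0(r+\varphi_1),\qquad r_1=r+\delta\varphi_2,$$

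where $\varphi_1,\varphi_2\to0$ in every $C^l$.

*Step 2: invariant curves.* Equation (6.1) has the Hamiltonian $\mathcal H=E+Qv^2/2$. On the section $v_s=0$, the Poincaré–Cartan form $v_s\,dv-\mathcal H\,ds$ reduces to $-\mathcal H\,ds$. So $\mathcal S$ preserves $\oint\mathcal H\,ds$ on closed curves of the $(s,R)$-cylinder.

If a curve going around the cylinder were disjoint from its image, the two integrals would differ by $\iint\mathcal H_R\,dR\,ds$, taken over the region between them. This is impossible, since $\mathcal H_R>0$ for large $R$. After rescaling $s$ and $\delta$, Moser's theorem provides invariant curves $\Gamma$ at arbitrarily large heights.

*Step 3: the bound.* The predecessor map $\mathcal S^{-1}$ is defined in the same way for all large $R$. It is continuous and injective, it changes $R$ by a factor close to one, and it decreases $s$ by an amount between $C^{-1}R^{-\nu}$ and $1$. It maps the region $U$ above $\Gamma$ into itself, because the image is connected, unbounded and disjoint from $\Gamma$.

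Given a solution, choose $\Gamma$ above $\max_{[-1,0]}v$. Suppose that $v$ had a critical point $s_1>0$ with $(s_1,v(s_1))\in U$. Since $v$ is bounded on $[-1,s_1]$, finitely many applications of $\mathcal S^{-1}$ would produce such a point in $[-1,0]$, which is impossible. So the critical values of $v$ on $s>0$ are bounded. As $v_{ss}\le-1$ wherever $v$ is large, $v$ itself is bounded.

It follows that $(v^2)_{ss}\ge4E-C$. Since $v^2$ is bounded and $E$ changes by a bounded factor on unit intervals, $E$ is bounded. □

In dimension four the oscillator is not superlinear, and resonance takes the place of confinement. Let $\lambda_1,\lambda_2$ be the eigenvalues of $M_0$ in the upper half-plane, and put

$$m:=\frac{|\lambda_1-\lambda_2|^2}{|\lambda_1-\bar\lambda_2|^2}\in[0,1),\qquad H:=\frac14\Big(1+m+\frac{k\rho_0}{|\lambda_1-\bar\lambda_2|^2}\Big).$$

We shall meet the Lamé equation of degree $1/2$,

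$$U_{zz}+\Big(H-\tfrac34\,m\,\mathrm{sn}^2(z\,|\,m)\Big)U=0.\tag{6.2}$$

Ince's theorem [5], [11, Ch. 7] states that for $0<m<1$ and non-integer degree, the monodromy of the Lamé equation over the real period $2\mathbf K$ of $\mathrm{sn}^2$ is never $\pm I$. By Floquet theory, the values of $H$ for which (6.2) has an unbounded solution then form a half-line, followed by infinitely many disjoint compact intervals of positive length tending to infinity.

**Theorem 6.2** (Global regularity and boundedness). *Let $k>0$, let $n\ge4$, and let $M_0$ have no real eigenvalue. Then the solution of (2.1) is global. Moreover:*

*(i) If $c=0$, then $M$ and $\rho$ are bounded.*

*(ii) If $c>0$ and $n\ge6$, then $M$, $\rho$ and $1/\rho$ are bounded.*

*(iii) If $c>0$ and $n=4$, then $M$, $\rho$ and $1/\rho$ are bounded when all solutions of (6.2) are bounded, and $\rho$ is unbounded otherwise. For fixed $M_0$ with $\lambda_1\ne\lambda_2$, the second alternative holds precisely for $\rho_0$ in an infinite sequence of disjoint compact intervals of positive length, which do not depend on $c$. In their interior, $\limsup_{t\to\infty}t^{-1}\log\rho>0$.*

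*Proof.* (i) Take $(\sigma,A)=(\rho_0,M_0)$ and $h=0$. Then $w_{\theta\theta}+w\le0$, so $w\le\cos\theta$ and $\Theta_0\le\pi/2$. By (3.1), $w_{\theta\theta}$ is bounded, and hence so is $w_\theta$. The claim follows from Lemma 3.1.

(ii) By Lemma 6.1, the functions $w$, $1/w$ and $w_\theta$ are bounded on $[0,\infty)$. Now apply (3.2) and (3.3).

(iii) The number $\sqrt m$ is the pseudo-hyperbolic distance between $\lambda_1$ and $\lambda_2$. By Remark 3.2 we may therefore choose the base point of the leaf so that $A$ has the eigenvalues $\pm\sqrt m+i\sqrt{1-m}$ and their conjugates. Then $p=1-m\sin^22\theta$. The quantity $|\lambda_1-\bar\lambda_2|^2/\rho$ is a product (2.4), and at the base point it equals $4/\sigma$. Hence $\kappa=k\rho_0/|\lambda_1-\bar\lambda_2|^2$.

Equation (3.1) is now the Ermakov–Pinney equation [15]. Its solution is $w^2=u_1^2+\gamma u_2^2$, where $u_1,u_2$ have Wronskian one and solve

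$$u_{\theta\theta}+(1+\kappa/p)u=0.\tag{6.3}$$

Up to a constant, $\sqrt\gamma\,t=\arg(u_1+i\sqrt\gamma\,u_2)$. So $t$ increases by $\pi/\sqrt\gamma$ between consecutive zeros of $u_2$. By Sturm's theorem the distances between these zeros lie between two positive constants. Thus $t$ and $\theta$ are comparable for large $\theta$, and the solution is global.

The density $\rho=\sigma w^4/p$ is bounded if and only if $u_1$ and $u_2$ are. In that case their derivatives are bounded, and the Wronskian bounds $w$ from below, so $M$ and $1/\rho$ are bounded. If (6.3) has a Floquet multiplier off the unit circle, then $\rho$ grows exponentially along a sequence of times.

Finally, put $2\theta=\mathrm{am}(z\,|\,m)$ and $u=(\mathrm{dn}\,z)^{1/2}U$. Then (6.3) becomes

$$U_{zz}+\Big(\frac{\kappa-2+m}4+\frac34\,\frac{1-m}{\mathrm{dn}^2z}\Big)U=0.$$

Since $(1-m)/\mathrm{dn}^2z=1-m\,\mathrm{sn}^2(z+\mathbf K)$, this is (6.2) up to a shift of $z$. The value $\rho_0=0$ corresponds to $u_{\theta\theta}+u=0$ considered with period $\pi/2$, so it lies inside a stability interval. As $H$ is an increasing affine function of $\rho_0$, Ince's theorem completes the proof. □

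*Remark* 6.3. Let $n=4$, $c>0$ and $m>0$, and take the data $(c,\varepsilon M_0)$. As $\varepsilon\to0$, the number $m$ stays fixed while $H\to\infty$. So there are data arbitrarily close to the equilibrium $(c,0)$ whose solutions are global and have exponentially growing density peaks.

## 7. Chaotic spectral dynamics

Let $k>0$ and $c>0$, let $n\ge6$ be even, and put $q=n-3$. The spectral states without real eigenvalues form the connected $(n+1)$-dimensional manifold

$$\Omega:=\{(\rho,\lambda_1,\dots,\lambda_{n/2}):\ \rho>0,\ \mathrm{Im}\,\lambda_j>0\}.$$

When a conjugate pair approaches the real axis, the coefficient $1/p$ in (3.1) concentrates and acts as a kick. Two kicks per period lead to a map of Hénon type, for which we prove the following in the Appendix.

**Lemma 7.1** (The limiting map). *Let $q\ge3$ be odd and $x_*=2^{1/(q-1)}$. The planar map $(x_{i-1},x_i)\mapsto(x_i,x_{i+1})$ defined by*

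$$x_{i+1}+x_{i-1}=x_i^q\tag{7.1}$$

*has the hyperbolic fixed points $\pm(x_*,x_*)$, and they are joined by a transverse heteroclinic orbit.*

We also use two classical facts [14, Ch. III]. If a planar diffeomorphism has a transverse homoclinic orbit, then some iterate has a compact invariant set on which it is conjugate to a full shift, a *horseshoe*. In that case every real-analytic invariant function on a connected domain containing the horseshoe is constant.

**Theorem 7.2** (Chaos and the number of analytic invariants). *Let $k>0$, $c>0$, and let $n\ge6$ be even. There is a nonempty open subset of $\Omega$ such that the flow on the leaf through each of its points contains a horseshoe. Every real-analytic invariant on $\Omega$ is constant on all leaves, and the maximal number of functionally independent ones is $n-2$.*

*Proof.* *Step 1: the kicked limit.* Let $g_\varepsilon=C_\varepsilon/(\varepsilon^2+\sin^22\theta)$, with $C_\varepsilon$ chosen so that the integral over a period $\pi/2$ equals one. Consider, for $y$ of either sign,

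$$y_{\theta\theta}+y+g_\varepsilon(\theta)y^q=0.\tag{7.2}$$

As $\varepsilon\to0$, we have $g_\varepsilon\to0$ uniformly away from $\frac\pi2\mathbb Z$. On a short interval $[-\eta,\eta]$, bounded data at $-\eta$ produce solutions for which $y$ and $y_\theta$ are bounded uniformly in $\varepsilon$ and $\eta$. Indeed, a bound on $y$ bounds $y_\theta$ because $\int g_\varepsilon\le1$, and then $y$ changes by only $O(\eta)$. It follows that $y_\theta$ changes by $-y^q+O(\eta)+o(1)$ across this interval.

So the period map of (7.2), from $-\pi/4$ to $3\pi/4$, converges locally uniformly to that of the harmonic oscillator with kicks $y_\theta\mapsto y_\theta-y^q$ at $\frac\pi2\mathbb Z$. The same argument applies to complex data. By Cauchy's estimates, the convergence is $C^1$ on compact sets.

In the limit, the values $y_i=y(i\pi/2)$ satisfy $y_{i+1}+y_{i-1}=-y_i^q$. Hence $x_i=(-1)^iy_i$ satisfies (7.1), and the limiting period map is conjugate to the square of the map in Lemma 7.1. Hyperbolicity and transversality persist under $C^1$ perturbations, and (7.2) is odd in $y$. We may thus fix $\varepsilon$ so that the period map of (7.2) has two opposite hyperbolic fixed points joined by a transverse heteroclinic orbit. The corresponding solutions stay away from $(y,y_\theta)=(0,0)$.

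*Step 2: adding the background.* Consider next

$$y_{\theta\theta}+y+g(\theta)y^q=j^2y^{-3},\qquad y>0.\tag{7.3}$$

The quantities $X=y^2$, $Y=yy_\theta$ and $Z=y_\theta^2+j^2y^{-2}$ satisfy

$$X_\theta=2Y,\qquad Y_\theta=Z-GX,\qquad Z_\theta=-2GY,\qquad G:=1+gX^{(n-4)/2}.$$

Use $\xi_1=X-Z$ and $\xi_2=2Y$ as coordinates, so that $X+Z=(\xi_1^2+\xi_2^2+4j^2)^{1/2}$. Away from $\xi=0$, the resulting planar system is smooth in $(\xi,j)$, including at $j=0$.

For $j>0$ this system is equivalent to (7.3). For $j=0$ and $g=g_\varepsilon$ it is (7.2) in the variable $\xi_1+i\xi_2=(y+iy_\theta)^2$. This double covering identifies the two fixed points, so it turns the orbit of Step 1 into a transverse homoclinic orbit. That orbit persists for small $j>0$ and for all $\pi$-periodic $g$ uniformly close to $g_\varepsilon$. Fix such a $j$.

*Step 3: realization on a leaf.* The binary form

$$(a^2+b^2)^{(n-4)/2}\big[(a^2+b^2)^2+4\varepsilon^{-2}a^2b^2\big]$$

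is positive definite and equals one at $(1,0)$. It is therefore $\det(aI+bA)$ for a real matrix $A$ without real eigenvalues, and then $p=1+\varepsilon^{-2}\sin^22\theta$.

Put $w=\beta y$ with $\beta^4=\gamma/j^2$. This turns (3.1) into (7.3) with $g=\kappa\beta^{n-4}/p$, and a suitable $\sigma$ makes $g=g_\varepsilon$. By Step 2, the period map of (3.1) has a transverse homoclinic orbit for all base points in an open set $\mathcal O\subset\Omega$. We may assume that these base points have two distinct eigenvalues in the upper half-plane. Then only $\pm I$ fix them, so $(\theta\bmod\pi,w,w_\theta)$ are coordinates on their leaves. This proves the first assertion.

*Step 4: invariants.* Let $\Phi$ be a real-analytic invariant on $\Omega$. For a base point in $\mathcal O$, it defines an analytic invariant of the period map on the half-plane $\{w>0\}$. So it is constant on that leaf. Hence $L_\pm\Phi=0$ on $\mathcal O$, and by analyticity on all of $\Omega$. Thus $\Phi$ is constant on every leaf.

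The generic leaf has dimension three, so at most $n-2$ such invariants are independent. By §4, this number is attained among the real and imaginary parts of the products (2.4). □

## 8. Concluding remarks

The reduced equation (3.1) explains the role of the dimension. Its Poisson term $w^{n-3}/p$ is a given force for $n=3$, is linear for $n=4$, and is superlinear for $n\ge5$. This accounts for the explicit threshold in three dimensions, for the spectral problems in four, and for confinement and chaos in higher even dimensions.

We end with the limits of the present results.

*Remark* 8.1. Which leaves are chaotic? Theorem 7.2 provides an open set of them. If $M_0$ has a single conjugate pair of eigenvalues, we may take $p\equiv1$, and then (3.1) is autonomous and integrable. We do not know whether these are the only analytically integrable leaves for $n\ge6$.

*Remark* 8.2. Real eigenvalues under repulsive forcing. Lemma 3.1 and Theorem 4.2 cover this case, but we have not studied its breakdown here. We refer to [6, 7, 9].

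*Remark* 8.3. The nonlocal equations. The reduction relies on the forcing in (2.1) being a multiple of the identity. Our results concern the restricted model only.

## 9. Appendix. A transverse heteroclinic orbit

*Proof of Lemma 7.1.* At $\pm(x_*,x_*)$ the linearized map has determinant one and trace $2q$, so these points are hyperbolic.

We look for an orbit with $x_{-1-i}=-x_i$. This amounts to solving

$$x_0=\psi(x_1),\qquad x_i=(x_{i-1}+x_{i+1})^{1/q}\quad(i\ge1),$$

where $\psi$ is the inverse function of $x^q+x$. The right sides define an order-preserving map of positive sequences $(x_i)_{i\ge0}$. It lowers $(x_*,x_*,\dots)$ and raises $(\frac12,1,1,\dots)$. It also sends nondecreasing sequences to nondecreasing ones, since $\psi(x_1)\le x_1^{1/q}$. The iterates of $(x_*,x_*,\dots)$ therefore decrease to a solution with

$$\tfrac12\le x_0\le x_1,\qquad 1\le x_1\le x_2\le\dots\le x_*.$$

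Its limit as $i\to\infty$ solves $x^q=2x$, so it equals $x_*$. This is the heteroclinic orbit.

A common tangent of the stable and unstable curves would give a nonzero bounded solution of

$$\xi_{i+1}+\xi_{i-1}=d_i\xi_i,\qquad d_i:=q\,x_i^{q-1}=d_{-1-i}.\tag{9.1}$$

From $x_1^q\ge\frac12+x_1$ and $x_1\le\sqrt2$ we get $x_1^{q-1}>4/3$. Hence $d_i\ge d_1>4$ for $i\ge1$.

We claim that $d_0>4/3$. Otherwise $x_0^{q-1}\le\frac4{3q}$, and the relation $1\le x_1=x_0(1+x_0^{q-1})$ yields

$$\frac{3q}4\le\Big(1+\frac4{3q}\Big)^{q-1}.$$

This is false. For $q=3$ the right side is $169/81<9/4$. For $q=5$ it is $(19/15)^4<3$. For $q\ge7$ it is less than $e^{4/3}<4$.

Now take the weights $c_{-1}=c_0=3$ and $c_i=1$ otherwise. By the bounds above,

$$\vartheta:=\sup_i\frac{c_{i-1}+c_{i+1}}{d_ic_i}=\max\Big\{\frac4{3d_0},\frac4{d_1}\Big\}<1.$$

A bounded solution of (9.1) satisfies $\sup|\xi_i|/c_i\le\vartheta\sup|\xi_i|/c_i$, so it vanishes. The orbit is therefore transverse. □
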